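\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\proba}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\ed}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The characteristic polynomial of elliptic random matrices]
{Universality of the characteristic polynomial of elliptic random matrices under optimal conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

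\begin{document}

\begin{abstract}
We consider elliptic random matrices with centered entries of finite variance. We show that the normalised characteristic polynomial converges in law outside the ellipse if and only if $\E|a_{12}a_{21}|^2<\infty$, and we identify the limit. This proves the universality conjecture of Fran\c{c}ois and Garc\'ia-Zelada, who settled the Gaussian case. No regularity or symmetry of the entries is needed. We then go beyond the range of the conjecture. The spectral radius is tight if and only if $x^2\proba[|a_{12}a_{21}|>x]$ is bounded. In that whole range, a random renormalisation of the characteristic polynomial factorises asymptotically into the exponential of a Gaussian analytic function and an explicit Weierstrass product, whose zeros give the outliers. In particular, there are no outliers if and only if $x^2\proba[|a_{12}a_{21}|>x]$ tends to zero. The proofs rely on an orthogonal expansion of the determinant over cycles and on a change of measure.
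\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model of elliptic random matrices}

Elliptic random matrices go back to Girko \cite{Gir85}. They include both Wigner matrices and matrices with i.i.d.\ entries.

\begin{definition}[Elliptic random matrix]\label{def:model}
Let $\xi,\xi',\zeta$ be centered square-integrable complex random variables. The matrix $A_n=(a_{ij})_{1\le i,j\le n}$ is \emph{elliptic} if the pairs $(a_{ij},a_{ji})$, $i<j$, are copies of $(\xi,\xi')$, the entries $a_{ii}$ are copies of $\zeta$, and all these copies are independent. We assume that $\alpha=\E|\xi|^2$ and $\alpha'=\E|\xi'|^2$ are positive, and we fix the scale by
\begin{equation}\label{eq:scale}
\int_0^1\alpha^{1-s}\alpha'^{\,s}\dd s=1 .
\end{equation}
We write $t=\E[\xi\xi']\in\C$, so that $|t|\le\sqrt{\alpha\alpha'}\le1$.
\end{definition}

The usual case is $\alpha=\alpha'=1$. Unequal variances lead to the triangular elliptic matrices studied in \cite{BSS18}. Under additional assumptions, the empirical spectral measure of $A_n/\sqrt n$ is known to converge to the uniform law on the ellipse
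\[
\mathcal E_t=\{\bar w+tw:\ |w|\le1\},
\]
see \cite{NO15} and, for variance profiles, \cite{HS26}. We are interested in what happens outside $\mathcal E_t$.

For i.i.d.\ entries, Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG22} proved that $\det(1-zA_n/\sqrt n)$ converges in law on the unit disk $\D$ as soon as the variance is finite, and deduced that there are no outliers. They suggested that $\E|\xi\xi'|^2<\infty$ should be the right condition in the elliptic case. Fran\c{c}ois and Garc\'ia-Zelada \cite[Theorem 1.1]{FG23} obtained the convergence for the complex Elliptic Ginibre Ensemble, using its integrability. They noted that their proof extends to entries which have all moments finite and match four moments of that ensemble, and they conjectured a formula for the general limit \cite[Section 1.3.2]{FG23}. Limits of the same kind are known for sparse matrices \cite{Cos23} and for self-normalised matrices \cite{FHH26}.

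For real elliptic matrices with finite fourth moments, O'Rourke and Renfrew \cite{OR14} proved that almost surely there are no outliers. Central limit theorems for analytic linear statistics, which are closely related to our question, are given in \cite{BY05} for Wigner matrices and in \cite{OR16} for real elliptic matrices under stronger moment assumptions. For Wigner matrices, the sharp conditions for the absence of outliers go back to Bai and Yin \cite{BY88}, and the critical tail $\proba[|\xi|>x]\sim cx^{-4}$ was treated by Diaconu \cite{Dia23} and Han \cite{Han24}.

\subsection{Main results}

The map $g_t(z)=z^{-1}+tz$ sends $\D$ conformally onto the complement of $\mathcal E_t$ in the Riemann sphere. Following \cite{FG23}, define the normalised characteristic polynomial
\begin{equation}\label{eq:fn}
f_n(z)=\det\Big(1+tz^2-\frac z{\sqrt n}A_n\Big)\ed^{-ntz^2/2},\qquad z\in\D .
\end{equation}
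Through $g_t$, its zeros correspond to the eigenvalues of $A_n/\sqrt n$ outside $\mathcal E_t$, with multiplicity. We view $f_n$ as a random element of the space $\mathcal H(\D)$ of holomorphic functions on $\D$, with the topology of local uniform convergence.

To describe the limit, set
\[
m_k(x,y)=\frac1{(k-1)!}\sum_c x^{e(c)}y^{k-e(c)},\qquad e(c)=\#\{i:c(i)>i\},
\]
where $c$ runs over the cyclic permutations of $\{1,\dots,k\}$. Note that $m_k(x,x)=x^k$. Let $\eta=\xi\xi'-t$ and $\kappa=\E[\xi\overline{\xi'}]$. Let $(Y_k)_{k\ge1}$ be independent centered Gaussian variables in $\C\simeq\mathbb R^2$ such that $Y_1$ has the covariance matrix of $\zeta$, $Y_2$ has that of $\eta$ (when $\E|\eta|^2<\infty$), and
\begin{equation}\label{eq:cov}
\E Y_k^2=m_k(\E\xi^2,\E\xi'^2)+t^k,\qquad
\E|Y_k|^2=m_k(\alpha,\alpha')+m_k(\kappa,\bar\kappa)\qquad(k\ge3).
\end{equation}
These variances are bounded, by Lemma \ref{lem:mk} below. Hence
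\[
F(z)=\sum_{k\ge1}Y_k\frac{z^k}{\sqrt k}\qquad\text{and}\qquad F_\circ(z)=\sum_{k\ne2}Y_k\frac{z^k}{\sqrt k}
\]
are holomorphic on $\D$. The function $F_\circ$ is defined even if $\E|\eta|^2=\infty$.

\begin{theorem}[Universality of the normalised characteristic polynomial]\label{th:univ}
The sequence $(f_n)$ is tight if and only if $\E|\xi\xi'|^2<\infty$. In that case, as $n\to\infty$,
\begin{equation}\label{eq:limit}
f_n(z)\xrightarrow{\ \mathrm{law}\ }\frac1{\sqrt{1-tz^2}}\exp\Big(-F(z)-\frac12\E[F(z)^2]\Big)\qquad\text{in }\mathcal H(\D).
\end{equation}
\end{theorem}

Suppose that $(\xi,\xi')$ and $(\xi',\xi)$ have the same law, and put $\tau=\E\xi^2$, $s=\E\zeta^2-t-\tau$ and $q=\E\eta^2-t^2-\tau^2$. Then
\[
\E[F(z)^2]=sz^2+\tfrac12qz^4-\log(1-\tau z^2)-\log(1-tz^2),
\]
and the limit becomes $\sqrt{1-\tau z^2}\,\ed^{-sz^2/2}\ed^{-qz^4/4}\ed^{-F(z)}$. This is the formula conjectured in \cite{FG23}. For the Elliptic Ginibre Ensemble one has $\tau=s=q=0$, which gives \cite[Theorem 1.1]{FG23}.

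When $\E|\xi\xi'|^2=\infty$, one may still look for a limit after multiplying $f_n$ by a function without zeros. The answer is governed by
\[
T(x)=x^2\,\proba[|\xi\xi'|>x],\qquad x>0.
\]
Put $b_{ij}=(a_{ij}a_{ji}-t)/n$ and $G(x)=(1-x)\ed^{x+x^2/2}$, and define
\begin{equation}\label{eq:hat}
\hat f_n(z)=f_n(z)\exp\Big(z^2\sum_{i<j}b_{ij}+\frac{z^4}2\sum_{i<j}b_{ij}^2\Big),\qquad
\Pi_n(z)=\prod_{i<j}G(z^2b_{ij}).
\end{equation}

\begin{theorem}[Factorisation beyond the moment condition]\label{th:fact}
Suppose that $T$ is bounded. Then $(\hat f_n)$ and $(\Pi_n)$ are tight, and there are random holomorphic functions $W_n$, given in \eqref{eq:Wn}, such that in $\mathcal H(\D)$
\[
\hat f_n-\Pi_nW_n\xrightarrow{\ \proba\ }0,\qquad
W_n(z)\xrightarrow{\ \mathrm{law}\ }W(z):=\frac{\exp\big(-F_\circ(z)-\frac12\E[F_\circ(z)^2]\big)}{\sqrt{1-tz^2}} .
\]
If moreover $T(x)\to0$ as $x\to\infty$, then $\hat f_n\to W$ in law.
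\end{theorem}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A_n/\sqrt n$ and let $\rho_n=\max_i|\lambda_i|$. Call \emph{test function} a continuous function on the Riemann sphere which vanishes in a neighbourhood of $\mathcal E_t$.

\begin{theorem}[Outliers]\label{th:out}
\leavevmode
\begin{itemize}
\item[(i)] The sequence $(\rho_n)$ is tight if and only if $T$ is bounded.
\item[(ii)] If $T$ is bounded, then for every test function $\varphi$,
\[
\sum_{i=1}^n\varphi(\lambda_i)-\sum_{i<j:\,|b_{ij}|>1}\ \sum_{\theta:\,\theta^2=b_{ij}}\varphi\Big(\theta+\frac t\theta\Big)\xrightarrow{\ \proba\ }0 .
\]
\item[(iii)] One has $\proba[\exists i:\lambda_i\in K]\to0$ for every closed set $K\subset\C$ disjoint from $\mathcal E_t$ if and only if $T(x)\to0$ as $x\to\infty$.
\end{itemize}
\end{theorem}

Part (i) shows that the hypothesis of Theorem \ref{th:fact} is optimal. Indeed, suppose that $(u_nf_n)$ is tight for some random holomorphic functions $u_n$ with $u_n(0)=1$. Then the zeros of $f_n$ stay away from the origin in probability, so $(\rho_n)$ is tight and $T$ is bounded.

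\begin{corollary}[Poisson outliers]
Suppose that $T$ is bounded and that $x^2\proba[\xi\xi'/x\in\cdot\,]$ converges vaguely to a measure $\nu$ on $\C\setminus\{0\}$ as $x\to\infty$. Let $\mathcal P$ be a Poisson process of intensity $\nu/2$. Then, for every test function $\varphi$,
\[
\sum_{i=1}^n\varphi(\lambda_i)\xrightarrow{\ \mathrm{law}\ }\sum_{b\in\mathcal P:\,|b|>1}\ \sum_{\theta:\,\theta^2=b}\varphi\Big(\theta+\frac t\theta\Big).
\]
\end{corollary}

\begin{proof}
The $b_{ij}$ are i.i.d.\ and $\binom n2\proba[b_{12}\in\cdot\,]\to\nu/2$ vaguely. So $\sum_{i<j}\delta_{b_{ij}}$ converges in law to $\mathcal P$ on $\C\setminus\{0\}$. Since $\max|b_{ij}|$ is tight, the result follows from Theorem \ref{th:out}(ii).
\end{proof}

\subsection{Open questions and comments}

\subsubsection{Origin of the method}
The scheme of tightness followed by convergence of the coefficients, and the truncation at a fixed level, come from \cite{BCG22}, which builds on \cite{BZ20} and \cite{JN91}. Centering the transpositions in the determinant is classical: it produces the matching polynomial \cite{GG81}. Han and Song \cite{HS26} use matching polynomials to find the exponential order of the second moment of an elliptic determinant, and the second moment for Wigner matrices was computed in \cite{GK09}. Here we need bounds of constant order. They come from Lemma \ref{lem:phi}, which replaces the Hermite kernel asymptotics used in \cite{FG23}. For Theorem \ref{th:fact}, the second moment of $f_n$ may grow like a power of $n$, and we cancel this growth by tilting the law of the pairs.

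\subsubsection{Almost sure results}
Our results hold in law or in probability. By analogy with \cite{BY88}, one expects that, for the corners of an infinite array, $\E|\xi\xi'|^2<\infty$ characterises the almost sure absence of outliers. We do not prove this. For i.i.d.\ entries the question is raised in \cite{BCG22}.

\subsubsection{Heavier tails}
When $T$ is unbounded, we only show that $(\rho_n)$ is not tight. It would be interesting to describe the extreme eigenvalues on their own scale in that case.

\section{Proof of Theorem \ref{th:univ}}

We use the following standard criteria, see \cite[Proposition 2.5 and Lemma 2.6]{Shi12} and \cite[Section 4.2]{BCG22}.

\begin{lemma}[Criteria for tightness and convergence]\label{lem:crit}
Let $(h_n)$ be random elements of $\mathcal H(\D)$.
\begin{itemize}
\item[(a)] If $\limsup_n\sup_{|z|\le r}\E|h_n(z)|^2<\infty$ for every $r<1$, then $(h_n)$ is tight.
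\item[(b)] If $(h_n)$ is tight and its Taylor coefficients at $0$ converge to those of $h$ in the sense of finite-dimensional distributions, then $h_n\to h$ in law.
\end{itemize}
\end{lemma}

We write $[n]=\{1,\dots,n\}$ and $(n)_k=n!/(n-k)!$.

\begin{definition}[Cycles and configurations]
A \emph{cycle} $c=(i_1\dots i_k)$ of length $|c|=k\ge1$ is a cyclic permutation of $k$ distinct elements of $[n]$. Its \emph{arrows} are $(i_1,i_2),\dots,(i_k,i_1)$. Its \emph{graph} is undirected: it is a loop if $k=1$, a single edge if $k=2$ and a polygon if $k\ge3$. Its \emph{weight} is
\[
a_c=a_{i_1i_2}\cdots a_{i_ki_1}\quad\text{if }k\ne2,\qquad a_c=a_{i_1i_2}a_{i_2i_1}-t'\quad\text{if }k=2 .
\]
Here $t'=t$, except in the proof of Lemma \ref{lem:small}. A \emph{configuration} $\gamma$ is a set of cycles with disjoint vertex sets, and its graph is the union of their graphs. We denote by $|\gamma|$ its number of vertices and by $L(\gamma)$ its number of cycles of length at least $3$. Finally,
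\[
a_\gamma=\prod_{c\in\gamma}(-a_c),\qquad Q_k=Q_k^{(n)}=n^{-k/2}\sum_{|\gamma|=k}a_\gamma ,\qquad Q_0=1 .
\]
\end{definition}

Let $N$ be a real standard Gaussian variable. For $y,\delta\in\C$ and $0\le k\le n$, set
\[
\phi_{n,k}(y,\delta)=\ed^{-ny/2}\,\E\Big[\Big(1+y+\ii\sqrt{(y+\delta)/n}\,N\Big)^{n-k}\Big].
\]
The expectation is a rescaled Hermite polynomial, and it does not depend on the choice of the square root.

\begin{lemma}[Cycle expansion]\label{lem:exp}
For any complex matrix $A_n$ and any $t,t'\in\C$, the function \eqref{eq:fn} satisfies
\[
f_n(z)=\sum_{k=0}^n\phi_{n,k}\big(tz^2,(t'-t)z^2\big)\,Q_kz^k .
\]
\end{lemma}

\begin{proof}
Expand the determinant over permutations. A fixed point $i$ contributes $(1+tz^2)-za_{ii}/\sqrt n$, a transposition $c$ contributes $-t'z^2/n-z^2a_c/n$, and a longer cycle $c$ contributes $-(z/\sqrt n)^{|c|}a_c$. Multiply out. The cycles for which the term in $a_c$ is selected form a configuration $\gamma$. The other $m=n-|\gamma|$ vertices carry an involution, and the sum over these involutions is
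\[
\sum_j\binom m{2j}(2j-1)!!\Big(-\frac{t'z^2}n\Big)^j(1+tz^2)^{m-2j}=\E\Big[\Big(1+tz^2+\ii\sqrt{t'z^2/n}\,N\Big)^m\Big].\qedhere
\]
\end{proof}

\begin{lemma}[Control of the Hermite factors]\label{lem:phi}
\leavevmode
\begin{itemize}
\item[(a)] If $|y+\delta|\le r<1$ and $n|\delta|^2\le1$, then for all $0\le k\le n$,
\[
\frac{(n)_k}{n^k}|\phi_{n,k}(y,\delta)|^2\le C_r\exp\Big(\frac k{\sqrt n}-n\re\delta\Big),
\]
where $C_r$ depends only on $r$.
\item[(b)] For fixed $k$, each Taylor coefficient of $y\mapsto\phi_{n,k}(y,0)$ differs from that of $(1-y)^{-1/2}$ by $O(n^{-1/2})$.
\end{itemize}
\end{lemma}

\begin{theorem}[Tightness]\label{th:tight}
If $\E|\xi\xi'|^2<\infty$, then $(f_n)$ is tight.
\end{theorem}

In the next statement it is useful to forget the relation $\eta=\xi\xi'-t$. Thus $(\xi,\xi',\eta)$ may be any centered square-integrable vector. Each pair $i<j$ carries an independent copy $(a_{ij},a_{ji},\eta_{ij})$ of it, and the cycle $(i\,j)$ has weight $\eta_{ij}$.

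\begin{theorem}[Convergence of the cycle sums]\label{th:clt}
The sequence $(Q_k^{(n)})_{k\ge0}$ converges, in the sense of finite-dimensional distributions, to the sequence of coefficients of $\exp(-F-\frac12\E[F^2])$.
\end{theorem}

\begin{proof}[Conclusion of the proof of Theorem \ref{th:univ}]
Suppose that $\E|\xi\xi'|^2<\infty$. By Lemmas \ref{lem:exp} and \ref{lem:phi}(b) and Theorem \ref{th:clt}, the coefficients of $f_n$ converge jointly to those of the right-hand side of \eqref{eq:limit}. Theorem \ref{th:tight} and Lemma \ref{lem:crit}(b) give the convergence in law.

Conversely, suppose that $(f_n)$ is tight. By the same two lemmas, the coefficient of $z^2$ in $f_n$ is
\[
Q_2+O(1)=\frac1n\sum_{i<j}a_{ii}a_{jj}-\frac1n\sum_{i<j}(a_{ij}a_{ji}-t)+O(1).
\]
The first sum is bounded in $L^2$, so the second one is tight. Let $X$ be the real or the imaginary part of $\eta$, let $X'$ be an independent copy, and let $\chi$ be their characteristic function. By tightness, there is $s>0$ such that $|\chi(s/n)|^{n(n-1)}\ge1/2$ for all $n$. Hence
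\[
n^2\,\E\big[1-\cos\big(s(X-X')/n\big)\big]=n^2\big(1-|\chi(s/n)|^2\big)
\]
is bounded. Fatou's lemma gives $\E(X-X')^2<\infty$, and so $\E X^2<\infty$.
\end{proof}

\subsection{Tightness: Proof of Theorem \ref{th:tight}}

\begin{proof}[Proof of Lemma \ref{lem:phi}]
For a polynomial $p$ and $u\in\C$, we have $\E p(N)=\ed^{-u^2/2}\E[p(N+u)\ed^{-uN}]$. Take $u=\ii n\sqrt{(y+\delta)/n}$ and put $w=uN/n$. This gives
\begin{equation}\label{eq:shift}
\phi_{n,k}(y,\delta)=\ed^{n\delta/2}\,\E\big[(1-\delta+w)^{n-k}\ed^{-nw}\big].
\end{equation}
Let $m=n-k$ and $\sigma_m=m!\,\ed^m/m^m$, with $\sigma_0=1$. Stirling's bounds give $\sigma_m\ge\sqrt{m+1}$ and $\sigma_n\le\ed\sqrt n$. Treating the cases $k\le n/2$ and $k>n/2$ separately, we get $\sigma_n/\sigma_m\le4\ed^{k/\sqrt n}$. For $B\ge0$ we have $B^m\ed^{-nB}\le(m/\ed n)^m$, and therefore
\begin{equation}\label{eq:stirling}
\frac{(n)_k}{n^k}B^{m}\le\frac{\sigma_n}{\sigma_m}\ed^{n(B-1)}\le4\ed^{k/\sqrt n}\ed^{n(B-1)} .
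\end{equation}
We use this with $B=|1-\delta+w|^2$, for which
\[
n(B-1)=2n\re w-2n\re\delta+n|w-\delta|^2 .
\]
Since $n|w|^2\le rN^2$ and $n|\delta|^2\le1$, we have $n|w-\delta|^2\le r'N^2+C$, where $r'=(1+r)/2$ and $C$ depends only on $r$. Thus
\begin{equation}\label{eq:dom}
\Big(\frac{(n)_k}{n^k}\Big)^{1/2}\big|(1-\delta+w)^{n-k}\ed^{-nw}\big|\le2\exp\Big(\frac k{2\sqrt n}-n\re\delta+\frac{r'N^2+C}2\Big).
\end{equation}
As $\E\ed^{r'N^2/2}<\infty$, part (a) follows from \eqref{eq:shift}.

For (b), take $\delta=0$, $y=s^2$ and $w=\ii sN/\sqrt n$. By \eqref{eq:dom}, we may compute the Taylor coefficients in $s$ under the expectation in \eqref{eq:shift}. The coefficients of
\[
(1+w)^{n-k}\ed^{-nw}=\exp\Big(-kw+(n-k)\sum_{j\ge2}\frac{(-1)^{j-1}}jw^j\Big)
\]
are polynomials in $N$ and $n^{-1/2}$. Setting $n^{-1/2}=0$ in them gives the coefficients of $\ed^{s^2N^2/2}$, whose expectation is $(1-y)^{-1/2}$.
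\end{proof}

\begin{lemma}[Bounded cycle weights]\label{lem:mk}
We have $\sup_{k\ge2}m_k(\alpha,\alpha')<\infty$.
\end{lemma}

\begin{proof}
Let $K(s,s')$ equal $\alpha$ if $s<s'$ and $\alpha'$ otherwise. The ranks of independent uniform points are uniformly distributed, so
\[
m_k(\alpha,\alpha')=\int_{[0,1]^k}K(s_1,s_2)\cdots K(s_k,s_1)\dd s_1\cdots\mathrm ds_k .
\]
By \eqref{eq:scale}, the function $u(s)=(\alpha'/\alpha)^s$ satisfies $\int_0^1K(s,s')u(s')\dd s'=u(s)$. Bound $K(s_k,s_1)$ by $Cu(s_k)$ and integrate successively over $s_k,\dots,s_1$.
\end{proof}

We will use the exponential formula in the following form. Give a weight $v(c)\ge0$ to each cycle, depending only on the relative order of its vertices. Let $v_\ell$ be the average of $v$ over the $(\ell-1)!$ cycles on $[\ell]$. Then
\begin{equation}\label{eq:expformula}
\sum_{|\gamma|=k}\prod_{c\in\gamma}v(c)=(n)_k\,q_k,\qquad\text{where}\quad\sum_{k\ge0}q_kx^k=\exp\Big(\sum_{\ell\ge1}v_\ell\frac{x^\ell}\ell\Big).
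\end{equation}

\begin{proof}[Conclusion of the proof of Theorem \ref{th:tight}]
Each $a_\gamma$ is a product of independent centered square-integrable factors, one for each edge or loop of the graph of $\gamma$. Configurations with different graphs therefore have orthogonal weights. In particular, the $Q_k$ are orthogonal. Exactly $2^{L(\gamma)}$ configurations have the same graph as $\gamma$. By the Cauchy--Schwarz inequality and \eqref{eq:expformula},
\begin{equation}\label{eq:Qk}
\E|Q_k|^2\le n^{-k}\sum_{|\gamma|=k}2^{L(\gamma)}\E|a_\gamma|^2=\frac{(n)_k}{n^k}q_k,
\end{equation}
where
\[
\Psi(x):=\sum_{k\ge0}q_kx^k=\exp\Big(\E|\zeta|^2x+\E|\eta|^2\frac{x^2}2+2\sum_{\ell\ge3}m_\ell(\alpha,\alpha')\frac{x^\ell}\ell\Big).
\]
By Lemma \ref{lem:mk}, $\Psi$ is finite on $[0,1)$. Lemmas \ref{lem:exp} and \ref{lem:phi}(a) now give
\[
\E|f_n(z)|^2\le C_r\Psi\big(r^2\ed^{1/\sqrt n}\big)\qquad\text{for }|z|\le r<1,
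\]
and Lemma \ref{lem:crit}(a) applies.
\end{proof}

\subsection{Convergence of the coefficients: Proof of Theorem \ref{th:clt}}

The argument is of the type developed in \cite{JN91}. Approximate each of $\xi,\xi',\eta,\zeta$ within $\varepsilon\le1$ in $L^2$ by a bounded centered function of itself. This changes each $a_\gamma$ with $|\gamma|=k$ by at most $C_k\varepsilon$ in $L^2$. These changes are orthogonal for different graphs, so $Q_k$ changes by at most $C_k'\varepsilon$ in $L^2$, uniformly in $n$. The law of finitely many limiting coefficients depends continuously on the covariances. We may therefore assume that all the variables are bounded.

For $\mathbf k=(k_1,\dots,k_p)$, let
\[
S_{\mathbf k}=n^{-(k_1+\dots+k_p)/2}\sum a_{c_1}\cdots a_{c_p},
\]
where the sum runs over ordered tuples of vertex-disjoint cycles with $|c_j|=k_j$. Then
\begin{equation}\label{eq:QS}
Q_k=\sum_{p\ge1}\frac{(-1)^p}{p!}\sum_{k_1+\dots+k_p=k}S_{\mathbf k}\qquad(k\ge1).
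\end{equation}
Consider the expectation of a product of such sums and of their conjugates. It is $n^{-m/2}$ times a sum over lists of cycles, where $m$ is the total length. A list contributes only if each of its edges and loops belongs to at least two of its cycles. Each vertex used then lies on at least two cycles, so there are at most $m/2$ vertices. The lists with fewer than $m/2$ vertices contribute $O(n^{-1/2})$ in total.

In the remaining lists, each vertex lies on exactly two cycles. Suppose that $c$ and $c'$ share an edge or a loop. Any adjacent edge of $c$ must belong to a second cycle, which can only be $c'$, and the same holds with $c$ and $c'$ exchanged. By connectedness, $c$ and $c'$ have the same graph, that is $c'=c^{\pm1}$. So the cycles are grouped into pairs, different pairs are vertex-disjoint, and no pair lies within a single factor $S_{\mathbf k}$.

For a given pairing, with pairs of lengths $\ell_1,\ell_2,\dots$, the vertex sets can be chosen in $(1+o(1))n^{m/2}/\prod_j\ell_j!$ ways. The expectation factorises over the pairs. On a given set of $\ell$ vertices, the definition of $Y_\ell$ gives
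\[
\sum_{c,c'}\E[a_ca_{c'}]=(\ell-1)!\,\E Y_\ell^2,\qquad\sum_{c,c'}\E[a_c\overline{a_{c'}}]=(\ell-1)!\,\E|Y_\ell|^2 .
\]
For $\ell\ge3$, the two terms in \eqref{eq:cov} correspond to $c'=c$ and $c'=c^{-1}$. These identities also show that \eqref{eq:cov} defines a covariance matrix.

The limit of the expectation is thus the sum, over pairings with no pair inside a factor, of the products of covariances of the variables $Y_\ell/\sqrt\ell$ and their conjugates. This is the diagram formula for Wick products \cite[Theorem 3.12]{Jan97}. Hence all mixed moments of the $S_{\mathbf k}$ converge to those of the Wick products
\[
{:}\prod_{j=1}^p\frac{Y_{k_j}}{\sqrt{k_j}}{:}\;=P_{\mathbf k}\big((Y_\ell/\sqrt\ell)_\ell\big),
\]
where $P_{\mathbf k}$ is a polynomial in finitely many variables. For $p=1$, the method of moments gives $(S_\ell)_\ell\to(Y_\ell/\sqrt\ell)_\ell$ in law. For general $\mathbf k$, the convergence of mixed moments gives $\E|S_{\mathbf k}-P_{\mathbf k}((S_\ell)_\ell)|^2\to0$. So the $S_{\mathbf k}$ converge jointly in law to the Wick products. We conclude by \eqref{eq:QS} and the identity
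\[
\sum_{p\ge0}\frac{(-1)^p}{p!}\,{:}F^p{:}\;=\exp\Big(-F-\frac12\E[F^2]\Big).
\]
\qed

\section{Proof of Theorem \ref{th:fact}}

Let $Q_k^\circ$ be defined like $Q_k$, using only configurations without cycles of length two. Set
\begin{equation}\label{eq:Wn}
Z_n^\circ(z)=\sum_{k=0}^nQ_k^\circ z^k,\qquad W_n(z)=(1-tz^2)^{-1/2}Z_n^\circ(z).
\end{equation}
We will condition on the size of the products $a_{ij}a_{ji}$, which spoils the centering. We therefore work with triangular arrays. The constants $\alpha,\alpha'$ remain fixed and satisfy \eqref{eq:scale}.

\begin{definition}[Admissible array]
For $n$ in an infinite set of integers, let $A_n$ be built as in Definition \ref{def:model} from variables $\xi,\xi',\zeta$ which depend on $n$, where $\xi,\xi'$ need not be centered or normalised. Let $t=t_n$ be any number with $|t|\le1$, and put $b=(\xi\xi'-t)/n$. The array is \emph{admissible} if there is $R\ge1$ such that:
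\begin{itemize}
\item[(A1)] $\E\zeta=0$, $\E|\zeta|^2\le R$, $|\E\xi|+|\E\xi'|\le R/n$, $\limsup\E|\xi|^2\le\alpha$ and $\limsup\E|\xi'|^2\le\alpha'$;
\item[(A2)] $|b|\le R$, $|\E b|\le R/n^2$, and $\proba[|b|>y]\le R/(ny)^2$ for all $y>0$;
\item[(A3)] $\E[(|\xi|^2+|\xi'|^2)|b|^2]\to0$.
\end{itemize}
\end{definition}

We define $f_n,\hat f_n,\Pi_n,W_n$ by the same formulas as before. Integrating the tail bound in (A2) gives
\begin{equation}\label{eq:bmom}
\E|b|^2=O(n^{-2}\log n),\qquad\E|b|^3=O(n^{-2}).
\end{equation}

\begin{proposition}[Tightness after renormalisation]\label{prop:tight}
For an admissible array, $(\hat f_n)$ and $(\Pi_n)$ are tight.
\end{proposition}

\begin{proposition}[Factorisation of the coefficients]\label{prop:coef}
For an admissible array, every Taylor coefficient of $\hat f_n-\Pi_nW_n$ tends to $0$ in probability.
\end{proposition}

\begin{proof}[Conclusion of the proof of Theorem \ref{th:fact}]
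Apply \eqref{eq:Qk} and Theorem \ref{th:clt} with $\eta$ replaced by $0$. By Lemma \ref{lem:crit}, $W_n\to W$ in law.

Since $T$ is bounded, there is $M$ such that $\proba[|b|>y]\le M/(ny)^2$ for all $y>0$. For $R\ge1$, the event $\Omega_R=\{\max_{i<j}|b_{ij}|\le R\}$ has probability at least $1-M/R^2$. Given $\Omega_R$, the pairs are i.i.d.\ with the law of $(\xi,\xi')$ conditioned on $|b|\le R$. We check that this array, with the original $t$, is admissible for a larger constant. Since $\xi$ and $b$ are centered,
\[
|\E[\xi\mathbf 1_{|b|\le R}]|\le\|\xi\|_2\,\proba[|b|>R]^{1/2}=O(n^{-1}),\qquad
|\E[b\mathbf 1_{|b|\le R}]|\le\E[|b|\mathbf 1_{|b|>R}]=O(n^{-2}),
\]
and likewise for $\xi'$. This gives (A1) and (A2), while (A3) follows by dominated convergence.

Apply the two propositions and let $R\to\infty$. We obtain that $(\hat f_n)$ and $(\Pi_n)$ are tight and that the coefficients of $\hat f_n-\Pi_nW_n$ tend to $0$ in probability. This difference is tight, so it tends to $0$ by Lemma \ref{lem:crit}(b).

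Finally, suppose that $T(x)\to0$. Then $n^2\proba[|b|>y]\to0$ for each $y>0$, and by dominated convergence
\[
n^2\,\E[\min(|b|,1)^3]=\int_0^13y^2n^2\,\proba[|b|>y]\dd y\longrightarrow0 .
\]
Thus $\sum_{i<j}|b_{ij}|^3\to0$ in probability. Since $G(x)=1+O(|x|^3)$ near $0$, we get $\Pi_n\to1$ in probability.
\end{proof}

\subsection{Tightness: Proof of Proposition \ref{prop:tight}}

We first extend the second moment bound to entries with small means. The exponent in the next lemma may be of order $\log n$, and we need it up to a bounded error.

\begin{lemma}[Second moment with small means]\label{lem:small}
Let $r<1$, $R\ge1$, and let $\mu>1$ satisfy $\mu^3r^2<1$. There are $C$ and $n_0$ with the following property. Let $n\ge n_0$, $|t|\le1$ and $b=(\xi\xi'-t)/n$. Suppose that $\E\zeta=0$, $\E|\zeta|^2\le R$ and
\[
\E|\xi|^2\le\mu\alpha,\quad\E|\xi'|^2\le\mu\alpha',\quad|\E\xi|+|\E\xi'|\le n^{-3/4},\quad|\E b|+\E|b|^2\le R\,\frac{\log n}{n^2}.
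\]
Then, for $|z|\le r$,
\[
\E|f_n(z)|^2\le C\exp\Big(\binom n2\big(\E|1-z^2b|^2-1\big)\Big).
\]
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:exp} with $t'=\E[\xi\xi']=t+n\E b$, so that the cycles of length two have centered weights. Put $\delta=nz^2\E b$ and $d_k=\phi_{n,k}(tz^2,\delta)(z/\sqrt n)^k$. Then $f_n(z)=\sum_\gamma d_{|\gamma|}a_\gamma$.

On each arrow of a cycle of length at least $3$, write $a_{ij}=(a_{ij}-\E a_{ij})+\E a_{ij}$. This gives $a_\gamma=\sum_EX_{\gamma,E}$, where $E$ is the set of \emph{marked} arrows, on which the mean is selected. Let $H(\gamma,E)$ be the graph of $\gamma$ with the marked edges and the resulting isolated vertices removed. Terms with different graphs $H$ are orthogonal. Let $\varepsilon=1/\log n$, let $D(\gamma)$ be the number of cycles of length two in $\gamma$, and define
\[
\pi(\gamma,E)=2^{-L(\gamma)}(1+\varepsilon)^{-D(\gamma)}\Big(\frac\varepsilon{4n}\Big)^{|E|}.
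\]
We claim that for every $H$,
\begin{equation}\label{eq:pi}
\sum_{(\gamma,E):\,H(\gamma,E)=H}\pi(\gamma,E)\le2 .
\end{equation}
The components of $H$ are loops, polygons and paths. To recover $(\gamma,E)$, we first orient each polygon. These two choices are compensated by $2^{-L(\gamma)}$. Next, we decide which of the paths with one edge are cycles of length two, and we orient the $p$ other paths. Finally, we add $j\ge p$ marked arrows. This amounts to choosing $j-p$ new vertices and a bijection between $j$ sources and $j$ targets, which can be done in at most $\binom n{j-p}j!\le n^j$ ways. Now
\[
\sum_{j\ge p}n^j\Big(\frac\varepsilon{4n}\Big)^j\le2\Big(\frac\varepsilon4\Big)^p .
\]
So, apart from this global factor $2$, each path with one edge contributes $(1+\varepsilon)^{-1}+\varepsilon/2\le1$ and each longer path contributes $\varepsilon/2\le1$. This proves \eqref{eq:pi}.

By the Cauchy--Schwarz inequality for each fixed $H$,
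\[
\E|f_n(z)|^2\le2\sum_\gamma|d_{|\gamma|}|^2\sum_E\frac{\E|X_{\gamma,E}|^2}{\pi(\gamma,E)} .
\]
The sum over $E$ factorises. Each arrow $(i,j)$ of a cycle of length at least $3$ receives the weight $\operatorname{Var}(a_{ij})+4n|\E a_{ij}|^2/\varepsilon$. For large $n$, this is at most $\mu^2\alpha$ if $i<j$ and at most $\mu^2\alpha'$ if $i>j$. Each cycle of length two receives a weight at most $(1+\varepsilon)n^2\E|b|^2$.

Since $\delta=O(n^{-1}\log n)$, Lemma \ref{lem:phi}(a) applies for large $n$. Together with \eqref{eq:expformula}, and with $x=|z|^2\ed^{1/\sqrt n}\le\mu r^2$, it gives
\[
\E|f_n(z)|^2\le2C_r\exp\Big(-n\re\delta+Rx+(1+\varepsilon)n^2\E|b|^2\frac{x^2}2+2\sum_{\ell\ge3}m_\ell(\alpha,\alpha')\frac{(\mu^2x)^\ell}\ell\Big).
\]
The series is bounded, by Lemma \ref{lem:mk} and the choice of $\mu$. The hypothesis on $b$ and the choice of $\varepsilon$ give
\[
-n\re\delta+(1+\varepsilon)n^2\E|b|^2\frac{x^2}2=\binom n2\Big(-2\re(z^2\E b)+|z|^4\E|b|^2\Big)+O(1).
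\]
The term in parentheses is $\E|1-z^2b|^2-1$.
\end{proof}

\begin{proof}[Conclusion of the proof of Proposition \ref{prop:tight}]
For $|x|\le R$ we have $|G(x)-1|\le C|x|^3$. Hence $\sup_\D|\Pi_n|\le\exp(C\sum_{i<j}|b_{ij}|^3)$, and $(\Pi_n)$ is tight by \eqref{eq:bmom} and Montel's theorem.

Fix $r<1$. All the estimates below are uniform in $|z|\le r$. Let
\[
\omega=\big|\exp(z^2b+z^4b^2/2)\big|^2=1+2\re(z^2b)+O(|b|^2).
\]
By (A2) and \eqref{eq:bmom}, $\Lambda:=\E\omega=1+O(n^{-2}\log n)$. Let $\widetilde\E$ denote the expectation when the law of each pair is given the density $\omega/\Lambda$. Then
\[
\E|\hat f_n(z)|^2=\Lambda^{\binom n2}\,\widetilde\E|f_n(z)|^2 .
\]
Using $|\omega-1|\le C|b|$ and (A1)--(A3), we find
\begin{align*}
|\widetilde\E\xi|&\le C\big(n^{-1}+\|\xi\|_2\|b\|_2\big)=O\big(n^{-1}\sqrt{\log n}\big),\\
\widetilde\E|\xi|^2&\le\Lambda^{-1}\big(\E|\xi|^2+C\|\xi\|_2\|\xi b\|_2\big)\le\alpha+o(1),\\
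|\widetilde\E b|+\widetilde\E|b|^2&\le C\big(|\E b|+\E|b|^2\big)=O(n^{-2}\log n),
\end{align*}
and similarly for $\xi'$. So Lemma \ref{lem:small} applies to the tilted law for large $n$. Moreover, by \eqref{eq:bmom},
\[
\widetilde\E|1-z^2b|^2=\Lambda^{-1}\E|G(z^2b)|^2=\Lambda^{-1}+O(n^{-2}).
\]
Therefore
\[
\E|\hat f_n(z)|^2\le C\exp\Big(\binom n2\big(\log\Lambda+\Lambda^{-1}-1\big)\Big).
\]
Since $\log\Lambda+\Lambda^{-1}-1=O((\Lambda-1)^2)=O(n^{-4}\log^2n)$, the right-hand side is bounded. We conclude by Lemma \ref{lem:crit}(a).
\end{proof}

\subsection{Convergence of the coefficients: Proof of Proposition \ref{prop:coef}}

A \emph{shape} on $[v]$ consists of a configuration $\gamma$ without cycles of length two and of a set $J$ of edges, which are not loops and do not belong to the graph of $\gamma$. We require that $\gamma$ and $J$ together cover $[v]$. We write $e\in\gamma$ for the edges and loops of the graph of $\gamma$.

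\begin{lemma}[Sums over a fixed shape]\label{lem:shape}
Fix a shape. To each of its edges or loops $e=\{p,q\}$, attach a square-integrable function $h_e$ of the entries $(a_{i_pi_q},a_{i_qi_p})$, and let $\Sigma=\sum_{1\le i_1<\dots<i_v\le n}\prod_eh_e$. Then
\[
\E|\Sigma|^2\le Cn^v\prod_{e\in\gamma}\big(\E|h_e|^2+n|\E h_e|^2\big)\prod_{e\in J}\big(\E|h_e|^2+n^2|\E h_e|^2\big),
\]
where $C$ depends only on the shape.
\end{lemma}

\begin{proof}
Write $\Sigma=\sum_S\Sigma_S$, where $\Sigma_S$ uses $h_e-\E h_e$ for $e\in S$ and $\E h_e$ for $e\notin S$. Two terms of $\Sigma_S$ are orthogonal unless they send $S$ to the same set of edges. At most $Cn^u$ terms give the same image, where $u$ is the number of vertices not covered by $S$. Thus
\[
\E|\Sigma_S|^2\le Cn^{v+u}\prod_{e\in S}\E|h_e|^2\prod_{e\notin S}|\E h_e|^2 .
\]
Each uncovered vertex is the source of an arrow of $\gamma$ outside $S$, or an endpoint of an edge of $J\setminus S$. So $u\le\#\{e\in\gamma:e\notin S\}+2|J\setminus S|$, and the bound follows by summing over $S$.
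\end{proof}

Take $h_e=a_{ij}/\sqrt n$ on the arrows $(i,j)$ of $\gamma$ and $h_e=b_e$ on $J$, where $b_e=b_{ij}$ for $e=\{i,j\}$. For an admissible array, the lemma gives
\begin{equation}\label{eq:shape}
\E|\Sigma|^2=O\big(n^{v-|\gamma|-2|J|}(\log n)^{|J|}\big).
\end{equation}

\begin{proof}[Conclusion of the proof of Proposition \ref{prop:coef}]
We work with formal power series in $z$. Call a sequence of random series \emph{moderate} if each coefficient becomes tight after division by some power of $\log n$. Write $X_n\equiv X_n'$ if $\sqrt n\,(X_n-X_n')$ is moderate. This relation is preserved under multiplication by a moderate series.

By \eqref{eq:shape}, the series $Z_n=\sum_kQ_kz^k$ is moderate. Lemmas \ref{lem:exp} and \ref{lem:phi}(b) then give
\begin{equation}\label{eq:step1}
f_n\equiv(1-tz^2)^{-1/2}Z_n .
\end{equation}
In the following sums, $\gamma$ has no cycle of length two. Define
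\[
\widetilde Z_n=\sum_\gamma\Big(\frac z{\sqrt n}\Big)^{|\gamma|}a_\gamma\prod_{e\in\gamma,\ e\text{ not a loop}}(1-z^2b_e)^{-1}.
\]
Then
\[
\widetilde Z_n\prod_{i<j}(1-z^2b_{ij})=\sum_\gamma\sum_J\Big(\frac z{\sqrt n}\Big)^{|\gamma|}a_\gamma\prod_{e\in J}(-z^2b_e),
\]
where $J$ runs over the sets of edges outside the graph of $\gamma$. The terms in which the edges of $J$ share no vertex with each other or with $\gamma$ add up to $Z_n$. In each coefficient, the other terms belong to finitely many shapes with $v\le|\gamma|+2|J|-1$. By \eqref{eq:shape},
\begin{equation}\label{eq:step2}
Z_n\equiv\widetilde Z_n\prod_{i<j}(1-z^2b_{ij}).
\end{equation}
The exponential factor in \eqref{eq:hat} is moderate, because $\E|\sum b_{ij}|^2$ and $\E\sum|b_{ij}|^2$ are $O(\log n)$. So \eqref{eq:step1} and \eqref{eq:step2} yield
\[
\hat f_n\equiv(1-tz^2)^{-1/2}\,\Pi_n\widetilde Z_n .
\]
The coefficients of $\Pi_n$ are tight. It remains to show that those of $\widetilde Z_n-Z_n^\circ$ tend to $0$. Expand the geometric series in $\widetilde Z_n$. Each coefficient of the difference is a finite sum over shapes with $J=\emptyset$ and $v=|\gamma|$. Each arrow carries $h_e=a\,b^{j}/\sqrt n$, where $a$ is the corresponding entry and $j\ge0$, and at least one arrow has $j\ge1$. For such an arrow, (A3) and \eqref{eq:bmom} give
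\[
n\big(\E|h_e|^2+n|\E h_e|^2\big)\le R^{2j-2}\big(\E|ab|^2+n\,\E|a|^2\,\E|b|^2\big)\longrightarrow0 .
\]
For $j=0$ the left-hand side is bounded. Lemma \ref{lem:shape} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:out}}

For $\psi$ continuous with compact support in $\D$, let $N_\psi(h)$ be the sum of $\psi$ over the zeros of $h$, counted with multiplicity.

\begin{lemma}[Comparison of the zeros]\label{lem:zeros}
Suppose that $(\Pi_n)$ is tight, that $V_n$ converges in law to a function which almost surely has no zero in $\D$, and that $\hat f_n-\Pi_nV_n\to0$ in probability. Then $N_\psi(f_n)-N_\psi(\Pi_n)\to0$ in probability.
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which $(\hat f_n,\Pi_n)$ converges in law to a pair $(\Pi V,\Pi)$, where $V$ has no zero and $\Pi(0)=1$. By Hurwitz's theorem, $N_\psi$ is continuous at every function which is not identically zero. So $N_\psi(\hat f_n)-N_\psi(\Pi_n)\to0$ in law. Finally, $f_n$ and $\hat f_n$ have the same zeros.
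\end{proof}

\begin{proof}[Proof of (ii)]
Use Theorem \ref{th:fact} and Lemma \ref{lem:zeros} with $V_n=W_n$ and $\psi=\varphi\circ g_t$. The zeros of $\Pi_n$ in $\D$ are the points $1/\theta$ with $\theta^2=b_{ij}$ and $|b_{ij}|>1$, and $g_t(1/\theta)=\theta+t/\theta$.
\end{proof}

\begin{proof}[Proof of (i)]
If $T$ is bounded, then $(\hat f_n)$ is tight and $\hat f_n(0)=1$. The zeros of $f_n$ therefore stay away from $0$ in probability, which means that $(\rho_n)$ is tight.

Suppose that $T$ is unbounded. We look for a scale at which the matrix becomes an admissible array. For $i\in\mathbb Z$, let $p_i=\proba[2^i<|\xi\xi'|\le2^{i+1}]$. Then $4^ip_i$ is unbounded as $i\to\infty$, while $2^ip_i\to0$ because $\E|\xi\xi'|<\infty$. Choose $m_0$ such that $4^{m_0}p_{m_0}$ is large and at least $4^ip_i$ for all $i\le m_0$. Then let $m$ maximise $2^ip_i$ over $i\ge m_0$. In this way we obtain a sequence of integers $m\to\infty$ along which
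\begin{equation}\label{eq:peak}
4^mp_m\to\infty,\qquad p_i\le4^{m-i}p_m\quad(i\le m),\qquad p_i\le2^{m-i}p_m\quad(i\ge m).
\end{equation}
Set $n=\lceil p_m^{-1/2}\rceil$ and $\vartheta=(n/2^{m-3})^{1/2}$. Then $n\to\infty$, $\vartheta\to0$ and $1\le n^2p_m\le4$. We pass to a subsequence on which $n$ is strictly increasing.

By \eqref{eq:peak}, $\proba[|\xi\xi'|>2^{m+1}]\le p_m\le4/n^2$. So the event
\[
\Omega=\Big\{\max_{i<j}|a_{ij}a_{ji}|\le2^{m+1}\Big\}
\]
has probability bounded away from $0$. Consider the matrix $\vartheta A_n$ given $\Omega$, with
\[
t_n=\vartheta^2\,\E\big[\xi\xi'\,\big|\,|\xi\xi'|\le2^{m+1}\big]\longrightarrow0 .
\]
For this array $b=\xi\xi'/2^{m-3}-t_n/n$, so $\E b=0$ and $|b|\le17$. Summing the second bound in \eqref{eq:peak} gives $\proba[|b|>y]\le C/(ny)^2$ for $y\ge2/n$, and this bound is trivial for $y<2/n$. Thus (A2) holds. The means of $\vartheta\xi$ and $\vartheta\xi'$ are $O(\vartheta/n)$, as in the proof of Theorem \ref{th:fact}, and the second moments of the entries are $O(\vartheta^2)$. So (A1) and (A3) hold as well.

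The array is therefore admissible. By Lemma \ref{lem:shape}, its coefficients $Q_k^\circ$ are $O(\vartheta^k)$ in $L^2$, so the coefficients of $W_n-1$ tend to $0$. Propositions \ref{prop:tight} and \ref{prop:coef} and Lemma \ref{lem:crit}(b) show that, for this array, $\hat f_n-\Pi_n\to0$ in probability.

Since $n^2p_m\ge1$, some pair satisfies $|a_{ij}a_{ji}|>2^m$ with conditional probability bounded away from $0$. For that pair $|b_{ij}|\ge4$, so $\Pi_n$ has a zero in $\{|z|\le1/2\}$. By Lemma \ref{lem:zeros} with $V_n=1$, the function $f_n$ of the array has a zero in $\{|z|\le3/4\}$ with conditional probability bounded away from $0$. Then $\vartheta A_n/\sqrt n$ has an eigenvalue of modulus at least $4/3-|t_n|\ge1$. We have shown that $\liminf\proba[\rho_n\ge1/\vartheta]>0$ along our sequence. Hence $(\rho_n)$ is not tight.
\end{proof}

\begin{proof}[Proof of (iii)]
If $T(x)\to0$, then $\proba[\max_{i<j}|b_{ij}|>1]\to0$. Apply (ii) to a nonnegative test function equal to $1$ on $K$.

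Conversely, suppose that there are no outliers. Then $(\rho_n)$ is tight, so $T$ is bounded by (i). Assume that $T(x_m)\ge c>0$ for some sequence $x_m\to\infty$, and take $n=\lfloor x_m/5\rfloor$. Then $n^2\proba[|b_{12}|\ge4]$ is bounded away from $0$, and so is $\proba[\max_{i<j}|b_{ij}|\ge4]$. Apply (ii) to a nonnegative test function equal to $1$ on $g_t(\{|z|\le1/2\})$. With probability bounded away from $0$, some eigenvalue lies in the support of this function, which is a contradiction.
\end{proof}

\end{document}
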